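\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\Abar}{\overline{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{corb}{Corollary~B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
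\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{A short proof of the derived McKay correspondence for complex reflection groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G\leq\GL(2,\C)$ generated by reflections of order two, the category $D^G(\C^2)$ has a semiorthogonal decomposition into the derived categories of the normalized branch curves, a sequence of exceptional objects, and $D(\C^2/G)$. This is a theorem of Bhaduri, Davidov, Faber, Honigs, McDonald, Overton-Walker and Spence, and of Potter in the dihedral case. We give a short proof that applies at once to all complex reflection groups of rank two. It is an induction on the skew group algebra that removes one irreducible representation at a time. It uses no classification, no resolution of singularities, and no earlier form of the McKay correspondence.
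\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G\leq\SL(2,\C)$, the derived McKay correspondence of Kapranov and Vasserot \cite{KV} identifies the equivariant derived category $D^G(\C^2)$ with the derived category of the minimal resolution of $\C^2/G$. At the opposite extreme are the complex reflection groups, the finite subgroups of $\GL(2,\C)$ generated by pseudo-reflections. Their quotients are already smooth, and $D(\C^2/G)$ accounts for only one piece of $D^G(\C^2)$. Polishchuk and Van den Bergh predicted the other pieces. We state their conjecture for linear actions, writing $C(g)$ for the centralizer of $g$.

\begin{conj}[\cite{PVdB}]\label{conj}
Let $G\leq\GL(V)$ be a finite group such that $V^g/C(g)$ is smooth for every $g\in G$. Then $D^G(V)$ has a semiorthogonal decomposition with one component equivalent to $D(V^g/C(g))$ for each conjugacy class $[g]$.
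\end{conj}

Bhaduri, Davidov, Faber, Honigs, McDonald, Overton-Walker and Spence \cite{BDF} constructed such a decomposition for $G(2m,m,2)$ with $m\geq3$, $G_{12}$, $G_{13}$, and $G_{22}$. The purpose of this paper is to give an elementary proof of their theorem, in the following more general form.

\begin{thma}
Let $G\leq\GL(2,\C)$ be a complex reflection group. Then there is a semiorthogonal decomposition
\[
D^G(\C^2)\cong\langle D(B_1),\ldots,D(B_r),E_1,\ldots,E_n,D(\C^2/G)\rangle
\]
with the following properties.
\begin{enumerate}[\rm(a)]
\item The curves $B_1,\ldots,B_r$ are the normalizations of the irreducible components of the branch divisor of $\C^2\to\C^2/G$, where a component of ramification index $\nu$ is listed $\nu-1$ times. Each $B_i$ is isomorphic to $\bA^1$.
\item The objects $E_1,\ldots,E_n$ are exceptional.
\item The group $G$ has exactly $r+n+1$ irreducible representations.
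\end{enumerate}
If $G$ is generated by reflections of order two, then each component is listed exactly once.
\end{thma}

The groups treated in \cite{BDF} are generated by reflections of order two, so this contains \cite[Theorem~A]{BDF}.

\begin{corb}
Conjecture~\ref{conj} holds for every complex reflection group $G\leq\GL(2,\C)$.
\end{corb}

The proof takes place in the skew group algebra $A=\C[x,y]*G$. Splitting off $D(\C^2/G)$ leaves a quotient of $A$ that has global dimension at most two and is free of finite rank over a polynomial ring in one variable. Such an algebra has an indecomposable graded projective module $P$ whose graded radical is again projective. Since $P$ and its radical have the same rank, either $P$ is not a summand of the radical or it is isomorphic to the whole radical. The first alternative splits off an exceptional object and the second splits off a copy of $D(\bA^1)$. What remains is an algebra of the same kind, so the step can be repeated. The lines are identified at the end by listing simple modules.

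Several proofs precede this one. The argument of \cite{BDF}, which follows Potter's treatment of the dihedral groups \cite{Potter}, passes to the minimal resolution of $\C^2/H$ for $H=G\cap\SL(2,\C)$. There the fixed locus of $G/H$ is computed group by group, partly by computer. Some of this computation can be avoided by considering the action on a volume form, as in \cite[Lemma~2.1 and Example~3.5]{IN}, but the method still needs the equivariant McKay equivalence of \cite{IU} and the decomposition theorems for root stacks and blow-ups. Corollary~B is due to Ishii and Nimura \cite[Corollary~3.2]{IN}. They deduce it from Kawamata's decomposition for finite subgroups of $\GL(2,\C)$ \cite[Theorem~1.4]{Kawamata}, reading off the number of lines from Kawamata's proof, which rests on the McKay correspondence and on birational geometry of stacks. Lim and Rota \cite{LR} for $G(4,2,2)$, and Krug \cite{Krug} for all the groups $G(m,e,2)$, work directly with equivariant sheaves, as we do, but use explicit knowledge of the representations.

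Our contribution is therefore the proof rather than the statement. Apart from textbook algebra, its only input is the Chevalley--Shephard--Todd theorem. It does not recover the description of the action on the Hilbert scheme given in \cite{BDF}.

\subsection*{Outline of paper}
Section~\ref{sec:history} records where the algebraic ideas come from. Section~\ref{sec:groups} describes the simple equivariant sheaves, and Section~\ref{sec:Abar} introduces the algebra with which the induction starts. The inductive step is in Section~\ref{sec:SOD}. Theorem~A and Corollary~B are proved in Section~\ref{sec:proof}.

\subsection{Conventions and notation}
Throughout, $G\leq\GL(2,\C)$ is a complex reflection group, $S=\C[x,y]$ has its usual grading, and $R=S^G$. By the Chevalley--Shephard--Todd theorem \cite{Chevalley,ST}, $R$ is a polynomial ring on two homogeneous generators and $S$ is a graded free $R$-module of rank $|G|$.

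We write $D(X)$ and $D^G(X)$ for the bounded derived categories of coherent and of equivariant coherent sheaves. The notation $\mathcal T=\langle\mathcal T_1,\ldots,\mathcal T_m\rangle$ means that the full triangulated subcategories $\mathcal T_i$ generate $\mathcal T$ as a triangulated category and that $\Hom(\mathcal T_j,\mathcal T_i)=0$ for $j>i$.

An \emph{algebra} is a nonnegatively graded $R$-algebra $\Gamma$ that is finitely generated as an $R$-module. Modules are finitely generated left modules, ungraded unless we say otherwise. We write $\Perf(\Gamma)$ for the homotopy category of bounded complexes of projective modules, viewed as a full subcategory of the derived category.

Let $\Simp(\Gamma)$ be the set of isomorphism classes of simple $\Gamma$-modules. By Nakayama's lemma, each simple module is killed by a unique maximal ideal of $R$, which defines the \emph{support map} $\Simp(\Gamma)\to\C^2/G$. An element $\lambda\in\C^*$ acts on $\Simp(\Gamma)$ by twisting with the ring automorphism that multiplies $\Gamma_k$ by $\lambda^k$. If $\Gamma=\Mat_d(K)$ for a commutative algebra $K$, then $\Simp(\Gamma)$ is the set of closed points of $\Spec K$, with its natural map to $\C^2/G$ and its natural $\C^*$-action.

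\section{Historical background on the method}\label{sec:history}

Zacharia \cite{Zacharia} studied Artin algebras of global dimension two by finding a simple module of projective dimension at most one, deleting the corresponding idempotent, and continuing by induction. Dlab and Ringel \cite[Theorem~2]{DR} proved that finite-dimensional algebras of global dimension two are quasi-hereditary, and K\"onig and Wiedemann \cite{KW} proved the analogue for classical orders. Proposition~\ref{step} is a graded variant of these results, modelled on Zacharia's reduction. Lemma~\ref{idem} is standard in the theory of idempotent ideals; see \cite{CPS,APT} and \cite[\S6.2]{Green}. Burban, Drozd and Gavran \cite{BDG} have used quasi-hereditary orders to obtain semiorthogonal decompositions for noncommutative resolutions of singular curves.

The algebra to which we apply these ideas comes from the work of Buchweitz, Faber and Ingalls on discriminants of reflection groups. They show in every rank that it is Cohen--Macaulay over the discriminant, with global dimension at most the rank \cite[Theorem~A]{BFI}. We prove below everything that we need from the works mentioned in this section.

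\section{Reflection groups and simple equivariant sheaves}\label{sec:groups}

In this section we describe the stabilizers in $G$ and use them to list simple modules.

Let $v\in\C^2$ be nonzero. An element of the stabilizer $G_v$ is diagonalizable with eigenvalues $1$ and $\det g$. Hence $\det\colon G_v\to\C^*$ is injective, $G_v$ is cyclic, and its irreducible representations are the characters $\det^k$ for $0\leq k<|G_v|$. The group $G_v$ is nontrivial exactly when $v$ lies on a \emph{mirror}, the fixed line of a pseudo-reflection in $G$.

The irreducible components $\Delta_1,\ldots,\Delta_s$ of the branch divisor are the images of the mirrors, one for each $G$-orbit of mirrors. Each $\Delta_i\setminus\{0\}$ is a single $\C^*$-orbit, and the ramification index of $\Delta_i$ is $\nu_i=|G_v|$ for any $v\neq0$ above it. If $G$ is generated by reflections of order two, then $\det G\subseteq\{\pm1\}$ and every $\nu_i$ equals $2$. This accounts for the last sentence of Theorem~A.

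Let $A=S*G$ be the skew group algebra, with $G$ in degree zero, so that $A$-modules are the same as equivariant coherent sheaves on $\C^2$. Averaging a splitting over $G$ shows that an $A$-module is projective if it is projective over $S$. Thus Hilbert's syzygy theorem gives
\begin{equation}\label{gl}
\gldim A\leq2,\qquad D^G(\C^2)=\Perf(A).
\end{equation}
Put $e=\frac1{|G|}\sum_{g\in G}g$ and $\Abar=A/AeA$. Then $eAe\cong R$, and the $\Abar$-modules are the $A$-modules $M$ for which $eM=M^G$ vanishes.

\begin{lem}\label{orbits}
The simple $\Abar$-modules supported away from the origin form finitely many $\C^*$-orbits $O_{i,k}$, indexed by $1\leq i\leq s$ and $1\leq k\leq\nu_i-1$. The support map sends $O_{i,k}$ bijectively onto $\Delta_i\setminus\{0\}$.
\end{lem}

\begin{proof}
For $v\in\C^2$ and an irreducible representation $\chi$ of $G_v$, let $M(v,\chi)=A\otimes_{S*G_v}\chi$, where $S$ acts on $\chi$ by evaluation at $v$. This module is the direct sum of its $S$-eigenspaces at the points of $Gv$. These are permuted transitively by $G$, and the one at $v$ is $\chi$. So $M(v,\chi)$ is simple, and its isomorphism class determines and is determined by the $G$-orbit of $(v,\chi)$. Any simple $A$-module is finite-dimensional and so has a nonzero $S$-eigenspace. It therefore receives a nonzero map from some $M(v,\chi)$, and is isomorphic to it.

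Since $M(v,\chi)^G\cong\chi^{G_v}$, we obtain an $\Abar$-module exactly when $\chi$ is nontrivial. For $v\neq0$, this means that the image $p$ of $v$ lies on some $\Delta_i\setminus\{0\}$ and that $\chi=\det^k$ with $1\leq k\leq\nu_i-1$. As $\det$ is invariant under conjugation, these modules are classified by the pairs $(p,k)$. The group $\C^*$ rescales $v$ and leaves $k$ unchanged, so its orbits are the sets $O_{i,k}=(\Delta_i\setminus\{0\})\times\{k\}$.
\end{proof}

\section{The algebra \texorpdfstring{$\Abar$}{A/AeA}}\label{sec:Abar}

We now define the class of algebras on which the induction runs, and check that it contains $\Abar$.

\begin{dfn}
An algebra $\Lambda$ is a \emph{graded order} if $\Lambda_0$ is semisimple and $\Lambda$ is a free $\C[t]$-module of finite rank for some homogeneous $t\in R$ of positive degree.
\end{dfn}

\begin{prop}[{cf.~\cite[Theorem~A]{BFI}}]\label{start}
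The ideal $AeA$ is a projective left $A$-module, and $\Abar$ is a graded order. The simple factors of $\Abar_0$ correspond to the nontrivial irreducible representations of $G$.
\end{prop}

\begin{proof}
We have $\Abar_0=\C G/\C e$, which is semisimple with the stated factors. Next, $Ae=Se$ and $eA=eS$, and $AeA$ is the image of the multiplication map
\[
\mu\colon Ae\otimes_R eA\to A,\qquad ae\otimes eb\mapsto\frac1{|G|}\sum_{g\in G}a\,g(b)\,g.
\]
This is a degree-preserving map between graded free $R$-modules of rank $|G|^2$. Let $F\subseteq F'$ be the fraction fields of $R\subseteq S$. Up to the factor $1/|G|$, the map $\mu\otimes_RF$ is the isomorphism $F'\otimes_FF'\to\prod_{g\in G}F'$ of Galois theory. So the determinant $\delta\in R$ of $\mu$, computed in homogeneous bases, is homogeneous and nonzero. In particular $\mu$ is injective, and $AeA\cong(Ae)^{\oplus|G|}$ is projective.

The ring $R$ has infinitely many pairwise coprime homogeneous elements of positive degree, so we can choose one of them, $t$, coprime to $\delta$. Then $\delta$ is a nonzerodivisor on $R/(t)$, so $\mu$ remains injective modulo $t$. By the snake lemma, $t$ acts injectively on the cokernel $\Abar$ of $\mu$. Also $\delta$ kills $\Abar$, so $\Abar/t\Abar$ is a finite module over $R/(t,\delta)$ and hence finite-dimensional. By the graded Nakayama lemma, $\Abar$ is finitely generated over $\C[t]$. Being graded with no $t$-torsion, it is free.
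\end{proof}

\section{Semiorthogonal decompositions from idempotents}\label{sec:SOD}

This section has two parts. The first explains how a suitable idempotent cuts an algebra into two smaller ones. The second finds such an idempotent in any nonzero graded order of global dimension at most two.

\subsection{Projective idempotent ideals}

\begin{lem}\label{idem}
Let $\Gamma$ be an algebra with $\gldim\Gamma\leq2$, and let $f\in\Gamma_0$ be an idempotent such that $J=\Gamma f\Gamma$ is a projective left $\Gamma$-module. Then:
\begin{enumerate}[\rm(a)]
\item $\Perf(\Gamma)=\langle\Perf(\Gamma/J),\Perf(f\Gamma f)\rangle$, where the components are embedded by restriction of scalars and by $\Gamma f\otimes_{f\Gamma f}-$;
\item $\Gamma/J$ and $f\Gamma f$ have global dimension at most two;
\item there is a bijection $\Simp(\Gamma)\cong\Simp(\Gamma/J)\sqcup\Simp(f\Gamma f)$ that respects supports and the $\C^*$-actions.
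\end{enumerate}
\end{lem}

\begin{proof}
The $\Gamma/J$-modules are the $\Gamma$-modules killed by $f$. Let $\add(\Gamma f)$ be the category of summands of finite direct sums of copies of $\Gamma f$. The exact functor $M\mapsto fM=\Hom_\Gamma(\Gamma f,M)$ restricts to an equivalence from $\add(\Gamma f)$ to the projective $f\Gamma f$-modules, with inverse $\Gamma f\otimes_{f\Gamma f}-$. The module $J$ is a quotient of a finite sum of copies of $\Gamma f$ and is projective, so it lies in $\add(\Gamma f)$. Hence so does $JP$ for every projective $P$.

(a) The equivalence above embeds $\Perf(f\Gamma f)$ in $\Perf(\Gamma)$ as the complexes with terms in $\add(\Gamma f)$. If $fM=0$ then $\Hom_\Gamma(J,M)=0$, and the projective resolution $0\to J\to\Gamma\to\Gamma/J\to0$ gives $\Ext^k_\Gamma(\Gamma/J,M)=0$ for $k>0$. So restriction defines a functor $\Perf(\Gamma/J)\to\Perf(\Gamma)$ that is fully faithful on shifts of projective modules. By induction on the lengths of complexes, it is fully faithful. Semiorthogonality holds because $\Hom(\Gamma f,M[k])=fH^k(M)=0$ for any complex $M$ of $\Gamma/J$-modules. The two subcategories generate because of the sequences $0\to JP\to P\to P/JP\to0$.

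(b) Let $P_\bullet$ be a projective resolution, of length at most two, of a $\Gamma$-module $M$. Then $fP_\bullet=f(JP_\bullet)$ is a projective resolution of $fM$ over $f\Gamma f$. Every $f\Gamma f$-module $W$ is of the form $fM$, with $M=\Gamma f\otimes_{f\Gamma f}W$, so $\gldim f\Gamma f\leq2$. If $fM=0$, then $f(JP_\bullet)$ is a bounded exact complex of projectives, hence contractible. By the equivalence above, $JP_\bullet$ is contractible too. So $P_\bullet/JP_\bullet$ is a projective resolution of $M$ over $\Gamma/J$.

(c) If $M$ is simple and $0\neq m\in fM$, then $f\Gamma fm=f\Gamma m=fM$, so $fM$ is simple. Conversely, let $W$ be a simple $f\Gamma f$-module. The module $M'=\Gamma f\otimes_{f\Gamma f}W$ is generated by $fM'=W$, so all its proper submodules are killed by $f$. Thus $M'$ has a unique simple quotient $M$, and $fM\cong W$. Any simple module with this last property is a quotient of $M'$, by adjunction. So $M\mapsto fM$ is a bijection from the simple modules not killed by $f$ to $\Simp(f\Gamma f)$. It respects supports because $R$ is central, and commutes with twisting because $f$ has degree zero.
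\end{proof}

\subsection{The inductive step}

Let $\Lambda$ be a graded order, let $L_1,\ldots,L_N$ be the simple $\Lambda_0$-modules, and put $P_i=\Lambda\otimes_{\Lambda_0}L_i$. Each $P_i$ is a graded summand of $\Lambda$, and we regard $L_i=P_i/(P_i)_{>0}$ as a $\Lambda$-module.

Recall that a graded module $Q$ that is projective is a direct sum of shifts of the $P_i$. Indeed, let $W\subseteq Q$ be a graded $\Lambda_0$-complement to $\Lambda_{>0}Q$. The map $\Lambda\otimes_{\Lambda_0}W\to Q$ is an isomorphism modulo $\Lambda_{>0}$, so it is surjective, and therefore split. Its kernel then vanishes modulo $\Lambda_{>0}$, and so is zero by the graded Nakayama lemma.

\begin{prop}\label{step}
Let $\Lambda\neq0$ be a graded order with $\gldim\Lambda\leq2$. Then $\Lambda_0$ has a simple factor, with identity element $1-f$, such that $J=\Lambda f\Lambda$ is a projective left $\Lambda$-module and
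\[
\Lambda/J\cong\Mat_d(K)
\]
as graded $R$-algebras, where $d\geq1$ and either $K=\C$ or $K=\C[u]$ with $\deg u>0$.
\end{prop}

\begin{proof}
The graded module $\Lambda/t\Lambda$ is nonzero and finite-dimensional, so its top degree part contains a submodule $I/t\Lambda$ isomorphic to some $L=L_i$. As $I$ is a left ideal and $\gldim\Lambda\leq2$, we have $\pd I\leq1$. The exact sequence
\[
0\to\Lambda\xrightarrow{\ t\ }I\to L\to0
\]
now gives $\pd L\leq1$. Writing $P=P_i$, we conclude that $P_{>0}$ is projective, and so is a sum of shifts of the $P_j$.

Let $1-f$ be the identity of the simple factor of $\Lambda_0$ belonging to $L$, and let $d=\dim L$. Then $\Lambda\cong\Lambda f\oplus P^{\oplus d}$ as graded modules, so
\[
J\cong\Lambda f\oplus(JP)^{\oplus d},\qquad\Lambda/J\cong(P/JP)^{\oplus d}.
\]
Taking endomorphisms in the second isomorphism gives $\Lambda/J\cong\Mat_d(K)$ with $K=\End_\Lambda(P/JP)^{\mathrm{op}}$. It remains to show that $JP$ is projective and to compute $K$.

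\emph{Case 1: no shift of $P$ is a summand of $P_{>0}$.} Then $P_{>0}$ is a sum of shifts of the $P_j$ with $j\neq i$. These are summands of $\Lambda f$, so $JP_{>0}=P_{>0}$. Since $JL=0$, it follows that $JP=P_{>0}$. This module is projective, and $K=\End_\Lambda(L)^{\mathrm{op}}=\C$.

\emph{Case 2: some shift of $P$ is a summand of $P_{>0}$.} The free $\C[t]$-modules $P$ and $P_{>0}$ have the same rank, because $L$ is finite-dimensional. So the complementary summand is free of rank zero, and vanishes. Thus $P$ has an injective endomorphism $u$, homogeneous of positive degree, with image $P_{>0}$. Iterating $P=L\oplus uP$ gives
\[
P=L\oplus uL\oplus u^2L\oplus\cdots
\]
as a $\Lambda_0$-module. Hence $fP=0$, and so $JP=0$. By Schur's lemma, $\End_\Lambda(P)=\Hom_{\Lambda_0}(L,P)$ has basis $1,u,u^2,\ldots$, so $K=\C[u]$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

We first construct a decomposition into points and lines, then identify the lines, and finally put the components in the stated order.

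\subsection{The decomposition}
By \eqref{gl} and Proposition~\ref{start}, Lemma~\ref{idem} applies to $e\in A$. It gives
\[
D^G(\C^2)=\langle\Perf(\Abar),D(\C^2/G)\rangle,
\]
with the last component embedded by pullback, and it shows that the graded order $\Abar$ has global dimension at most two.

Apply Proposition~\ref{step} and Lemma~\ref{idem} to $\Lambda=\Abar$. Since $\Perf(\Mat_d(K))\cong D(\Spec K)$, we obtain
\[
\Perf(\Lambda)\cong\langle D(\Spec K),\Perf(f\Lambda f)\rangle.
\]
The algebra $f\Lambda f$ is a $\C[t]$-module summand of $\Lambda$, and its degree zero part is $\Lambda_0$ with one simple factor removed. So it is again a graded order, of global dimension at most two by Lemma~\ref{idem}(b), and we may repeat the step. We reach the zero algebra after exactly $N$ steps, where $N$ is the number of nontrivial irreducible representations of $G$. Parts (a) and (c) of Lemma~\ref{idem} then yield
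\begin{align}
D^G(\C^2)&\cong\langle D(Z_1),\ldots,D(Z_N),D(\C^2/G)\rangle,\label{sod}\\
\Simp(\Abar)&\cong Z_1(\C)\sqcup\cdots\sqcup Z_N(\C),\label{simp}
\end{align}
where each $Z_j$ is either the point $\Spec\C$ or the line $\Spec\C[u]$, and comes with a finite $\C^*$-equivariant map to $\C^2/G$. The embeddings in \eqref{sod} are $R$-linear, and \eqref{simp} respects the $\C^*$-actions and the maps to $\C^2/G$.

Let $r$ be the number of lines and $n$ the number of points. Each point contributes a component generated by an exceptional object, and $r+n+1=N+1$ is the number of irreducible representations of $G$.

\subsection{The lines}\label{lines}
If $Z_j$ is a point, it maps to the origin. If $Z_j$ is a line, then $Z_j\setminus\{0\}$ is a single $\C^*$-orbit, and by finiteness the fiber over the origin is $\{0\}$. So by \eqref{simp}, the punctured lines are exactly the orbits $O_{i,k}$ of Lemma~\ref{orbits}. Consequently each line maps bijectively onto some $\Delta_i$, and exactly $\nu_i-1$ lines map onto a given $\Delta_i$. A finite bijective morphism of irreducible complex curves is birational. Since $\bA^1$ is normal, each of these maps is the normalization of $\Delta_i$.

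\subsection{The order of the components}\label{order}
It remains to move the lines to the left of the points, which is done by the usual mutations \cite{Bondal}. Let $E$ be the exceptional object attached to a point, let $\mathcal B$ be the component immediately to its right, and put $\mathcal T=\langle E,\mathcal B\rangle$. For $M\in\mathcal T$, the $R$-module $\Hom^*(E,M)=\bigoplus_k\Hom(E,M[k])$ is finitely generated, since $E$ and $M$ lie in $\Perf(A)$. It is killed by $R_{>0}$, since $\End(E)$ is. Hence it is finite-dimensional, and we can form
\[
\Cone\bigl(\Hom^*(E,M)\otimes_\C E\to M\bigr).
\]
This object lies in $E^\perp=\{M'\in\mathcal T:\Hom^*(E,M')=0\}$. Therefore $\mathcal T=\langle E^\perp,E\rangle$, and $E^\perp\cong\mathcal T/\langle E\rangle\cong\mathcal B$. Finitely many such exchanges turn \eqref{sod} into the decomposition of Theorem~A. As all the $B_i$ are isomorphic to $\bA^1$, the statement does not depend on how they are numbered.\qed

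\begin{rmk}
When $G$ is generated by reflections of order two, the components $D(B_i)$ can be taken to be mutually orthogonal, as they are in the geometric construction. Indeed, at a step falling under Case~2 we have $f\Lambda(1-f)=0$. The opposite corner $(1-f)\Lambda f$ is a bimodule over $(1-f)\Lambda(1-f)\cong\Mat_d(K)$ and $f\Lambda f$. Each $\Delta_i$ occurs only once, so by Section~\ref{lines} the supports of these two algebras meet at most in the origin. Thus $(1-f)\Lambda f$ is finite-dimensional and free over $\C[t]$, hence zero, and $\Lambda\cong\Mat_d(K)\times f\Lambda f$. So each line in \eqref{sod} is orthogonal, in both directions, to every later $D(Z_j)$. We may therefore gather the lines into one orthogonal block to the right of the points, and take this block as $\mathcal B$ in Section~\ref{order}.
\end{rmk}

\subsection{Proof of Corollary B}
By Section~\ref{sec:groups}, a pseudo-reflection in $G$ is determined by its mirror and its determinant. So two of them are conjugate exactly when their determinants agree and their mirrors lie over the same $\Delta_i$. There are therefore $\sum_i(\nu_i-1)=r$ conjugacy classes of pseudo-reflections. For each of them, $(\C^2)^g/C(g)$ is the quotient of a line by a finite group of scalars, and is isomorphic to $\bA^1$. The identity element gives $\C^2/G$. Every other element fixes only the origin and gives a point, and by Theorem~A(c) these elements form $n$ conjugacy classes. The categories $D((\C^2)^g/C(g))$ thus match the components in Theorem~A.\qed

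\end{document}
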